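\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\Step}[1]{\smallskip\noindent\emph{Step #1:}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Stab}{\operatorname{Stab}}
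\newcommand{\Sb}{\operatorname{Stab}^{\mathrm b}}
\newcommand{\PSb}{\mathbb{P}\mathrm{Stab}^{\mathrm b}}
\newcommand{\ASb}{\mathcal{A}\mathrm{Stab}^{\mathrm b}}
\newcommand{\gl}{\operatorname{gl}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\cone}{\operatorname{cone}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Corners of Stability Manifolds\\ via Glueing across Mass Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We enlarge the stability manifold of a smooth and proper category by boundary strata made from its semiorthogonal decompositions. We prove that the result is a Hausdorff manifold with corners, with logarithms of central charges as coordinates. This establishes the manifold-with-corners conjecture of Halpern-Leistner and Robotis for stability conditions with a mass--Hom bound, in the topology of uniform convergence of deformed masses. The bound is itself a consequence of their conjecture. The proof has two ingredients, both valid for general triangulated categories. One is a glueing theorem in which a large ratio of masses replaces the usual separation of phases. The other is a rigidity theorem: two stability conditions with the same charge coincide if the semistable objects of one are semistable for the other up to a fixed fraction of their mass.
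\end{abstract}

\maketitle

\section*{Glossary}

\begin{itemize}[leftmargin=*]
\item $\Sb(\CC)$, the stability conditions with a mass--Hom bound; $\PSb(\CC)=\Sb(\CC)/\C$ \hfill \S\ref{sub:bounded}
\item $\cA_n$, the compactification of $\C^n/\C$ by multi-scale configurations \hfill \S\ref{sub:conf}
\item $w_E$ and $\delta(E,\phi)$, the profile and the defect of an object \hfill \S\ref{sec:defect}
\item $\gl(\sigma_1,\dots,\sigma_n)$, the glued stability condition \hfill \S\ref{sec:glue}
\item $\ASb(\CC)$, the space of augmented stability conditions \hfill \S\ref{sec:space}
\end{itemize}

\section{Introduction}

Towards the ends of a stability manifold the phases and the masses of objects drift apart. When phases separate the category acquires a semiorthogonal decomposition \cite{CP10,HJR24}. When masses separate a thick subcategory becomes massless. Broomhead, Pauksztello, Ploog and Woolf \cite{BPPW} built a partial compactification from this second kind of degeneration, and showed that its massive and massless parts decouple.

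The two kinds of degeneration can occur together, and at many different rates. Halpern-Leistner and Robotis \cite{HR25} introduced augmented stability conditions to record such limits. They conjectured that these form a manifold with corners wherever the subcategories involved are admissible \cite[Conj.~A]{HR25}. They proved this at the generic boundary points, where all phases separate. They describe the remaining points as the main open problem about their space, and predict that a new glueing construction is needed there. These points are the walls across which a semiorthogonal decomposition mutates, so they are the ones that join the generic strata together.

In this article we give that glueing construction, and we determine the local structure at all such points.

\subsection{Overview}

Let $\CC$ be a smooth and proper dg category whose numerical Grothendieck group $\Lambda$ has finite rank $N$. A stability condition $\sigma$ has a \defn{mass--Hom bound} if for each $G\in\CC$ there is a constant $c_G$ with $\dim\Hom(G,E)\leq c_G\,m_\sigma(E)$ for all $E$. Such stability conditions form a union $\Sb(\CC)$ of components of $\Stab(\CC)$.

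A point of $\ASb(\CC)$ consists of a semiorthogonal decomposition $\CC=\langle\CC_1,\dots,\CC_n\rangle$, a point $\sigma_j\in\PSb(\CC_j)$ for each $j$, and the limiting shape $\Sigma$ of $n$ complex numbers $z_j=x_j+\ii\pi\theta_j$ which move infinitely far apart. A sequence of stability conditions converges to this point if, uniformly on $\CC_j$, it looks like $\sigma_j$ with masses multiplied by $e^{x_j}$ and phases raised by $\theta_j$. See Definitions~\ref{def:aug} and~\ref{def:conv}.

\begin{introthm}[Theorems~\ref{thm:corners} and~\ref{thm:ell}]\label{thm:A}
The space $\ASb(\CC)$ is a Hausdorff topological manifold with corners, of dimension $2N-2$, with interior $\PSb(\CC)$. Given any point, choose semistable objects $E_1,\dots,E_N$ of its factors whose classes form a basis of $\Lambda\otimes\mathbb Q$. Then their logarithmic central charges extend to a homeomorphism from a neighbourhood of the point onto an open subset of the space $\cA_N$ of multi-scale configurations.
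\end{introthm}

This is the assertion of \cite[Conj.~A]{HR25}, subject to two qualifications.

The first is the mass--Hom bound. It is the natural hypothesis, because the conjecture implies that every stability condition on a smooth and proper category has such a bound \cite{HR25}. It holds when the factor is generated by an exceptional object. It also holds throughout the distinguished component of every smooth projective variety \cite[Thm.~7.5]{LLL26}. So Theorem~\ref{thm:A} applies to every decomposition whose factors are derived categories of smooth projective varieties. Full exceptional collections and the decompositions of blow-ups and projective bundles are examples, as are all their mutations.

The second is the topology. We specify it by uniform convergence of deformed masses. In \cite{HR25} it is specified by nets and a directed distance, and the authors remark that it may have to be strengthened to prove the conjecture. We do not prove that the two topologies coincide. We do prove that the weak and the strong ways of expressing uniform convergence are equivalent; see \S\ref{sub:HR}.

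The charts are produced by the following result. For $z=x+\ii\pi\theta$ we write $e^z\sigma$ for $\sigma$ with masses multiplied by $e^x$ and phases raised by $\theta$.

\begin{introthm}[Theorem~\ref{thm:glue}]\label{thm:B}
Let $\CC=\langle\CC_1,\dots,\CC_n\rangle$ and $\sigma_j=(P_j,Z_j)\in\Sb(\CC_j)$. There is $R$ with the following property. If
\[
\theta_j-\theta_i\geq R\quad\text{or}\quad x_j-x_i\geq R\qquad\text{for each } i<j,
\]
then $e^{z_1}\sigma_1,\dots,e^{z_n}\sigma_n$ glue to a canonical point of $\Sb(\CC)$ with charge $\bigoplus e^{z_j}Z_j$.
\end{introthm}

When the first alternative holds for all pairs this is the glueing of Collins and Polishchuk \cite{CP10}. The second alternative puts no restriction on the phases. The glued heart then need not contain the hearts of the factors, and there may be infinitely many new stable objects. One consequence is that the component of $\Stab(\CC)$ reached by glueing is unchanged by mutation (Corollary~\ref{cor:mutation}).

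\subsection{Methods}

We follow the strategy of \cite[Thms.~D and~E]{BPPW}: first glue the slicings, then correct the result to fit the charge. The lax support property used there fails in our situation (Example~\ref{ex:lax}). We replace it by an estimate for the \defn{defect} $\delta_\sigma(E,\phi)$. This is a weighted sum of the masses of the Harder--Narasimhan factors of $E$ which vanishes exactly when $E$ is semistable of phase $\phi$. It is subadditive on exact triangles, so it can be estimated one factor at a time.

Glueing gives existence. For Theorem~\ref{thm:A} we must also show that every stability condition near a boundary point is glued. Bridgeland's uniqueness lemma needs control of all the Harder--Narasimhan factors, whereas convergence to the boundary only controls most of their mass. The next result closes this gap.

\begin{introthm}[Theorem~\ref{thm:rigid}]\label{thm:C}
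Let $\sigma$ and $\tau$ be stability conditions with the same charge $Z$ on a triangulated category. Suppose there is $\epsilon<\frac14$ such that $\delta_\tau(E,\phi)\leq\epsilon|Z(E)|$ whenever $E$ is $\sigma$-semistable of phase $\phi$. Then $\sigma=\tau$.
\end{introthm}

\section{Notation and preliminaries}

\subsection{Stability conditions}

A stability condition $\sigma=(P,Z)$ always satisfies the support property with respect to a finite rank lattice. Hence the masses of non-zero objects are bounded away from zero. We abbreviate Harder--Narasimhan to HN, and write $H^I$ for truncation to the phases in an interval $I$. If the HN factors of $E$ have masses $m_i$ and phases $\phi_i$ then the \defn{deformed mass} is $m^t_\sigma(E)=\sum m_ie^{t\phi_i}$, and $m_\sigma=m^0_\sigma$. We write $d$ for the distance between slicings, and use the following facts.
\begin{enumerate}[(B1)]
\item $d(P,Q)\leq\epsilon$ if and only if $Q(\phi)\subseteq P[\phi-\epsilon,\phi+\epsilon]$ for all $\phi$ \cite[Lem.~6.1]{Bri07}.
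\item Stability conditions with the same charge and with $d(P,Q)<1$ are equal \cite[Lem.~6.4]{Bri07}.
\item Let $0<\epsilon<\frac18$ and $c<\sin\pi\epsilon$. If a charge $W$ satisfies $|W(E)-Z(E)|\leq c|Z(E)|$ for all semistable $E$, then there is a stability condition $(Q,W)$ with $d(P,Q)<\epsilon$ \cite[Thm.~7.1]{Bri07}.
\item The topology of the stability space is that of uniform convergence of $\phi^+$, $\phi^-$ and $\log m$ on non-zero objects \cite[Prop.~8.1]{Bri07}.
\end{enumerate}

\subsection{Semiorthogonal decompositions}

In $\CC=\langle\CC_1,\dots,\CC_n\rangle$ the factors are non-zero and $\Hom(\CC_j,\CC_i)=0$ for $i<j$. Each $E$ has a filtration with factors $p_nE,\dots,p_1E$, where $p_j\colon\CC\to\CC_j$ is the projection. We assume that the inclusion of $\CC_j$ has a right adjoint $r_j$. It vanishes on $\CC_i$ for $i<j$. So if $E_{>j}$ is the part of the filtration with factors $p_lE$ for $l>j$, there is an exact triangle
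\begin{equation}\label{eq:rp}
r_jE_{>j}\to r_jE\to p_jE .
\end{equation}
The functor $\mathbb L B=\cone(r_iB\to B)$ is fully faithful on $\CC_{i+1}$. The \defn{left mutation} at $i$ replaces the pair $(\CC_i,\CC_{i+1})$ by $(\mathbb L\CC_{i+1},\CC_i)$. We transport stability conditions along $\mathbb L$.

When we say that $\CC$ is \defn{smooth and proper} we mean that it is an idempotent complete, pretriangulated, smooth and proper dg category over a field. Functors are then dg functors. The lattice is the numerical Grothendieck group $\Lambda$, assumed to have finite rank. The factors of a decomposition are again smooth and proper, they are admissible, and $\Lambda=\bigoplus\Lambda_j$. Mutations are invertible.

\subsection{Bounded functors}\label{sub:bounded}

An exact functor $F$ between categories with stability conditions is \defn{$K$-bounded} if, for every semistable $E$ of phase $\phi$, the object $FE$ has mass at most $Km(E)$ and phases in $[\phi-K,\phi+K]$. Mass is subadditive on exact triangles (Lemma~\ref{lem:defect}), so the corresponding bounds hold for all objects. By (B4), one constant works for all nearby stability conditions.

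\begin{lemma}\label{lem:bounded}
Let $F\colon\CC\to\mathsf D$ be a functor between smooth and proper categories. Let $\sigma\in\Sb(\CC)$ and $\tau\in\Stab(\mathsf D)$. Then $F$ is $K$-bounded for some $K$.
\end{lemma}

\begin{proof}
Bounded functors form a thick subcategory of the category of functors. The latter is generated by the functors $\mathrm{RHom}(G,-)\otimes H$ with $G\in\CC$ and $H\in\mathsf D$; see \cite{TV07}, and compare \cite[Prop.~3.1]{HJR24}. Let $E$ be semistable of phase $\phi$ and let $\mathbb S$ be the Serre functor. Then $\Hom(G,E[i])$ vanishes unless $\phi^-(G)\leq\phi+i\leq\phi^+(\mathbb SG)$, and it has dimension at most $c_G\,m(E)$. So the generators are bounded.
\end{proof}

\subsection{Multi-scale configurations}\label{sub:conf}

Let $\overline\C$ be $\C$ with a circle of directions added at infinity. Embed $\C^n/\C$ in a product of copies of $\overline\C$ and $[0,\infty]$ by the functions
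\[
z_j-z_i\qquad\text{and}\qquad\frac{1+|z_j-z_i|}{1+|z_l-z_h|}.
\]
The closure $\cA_n$ is the space $\cA_n^{\R}$ of $n$-marked multi-scale lines of \cite{HR25}. It is a compact manifold with corners with interior $\C^n/\C$. The codimension of a corner is the number of distinct rates at which differences diverge. The translation action of $\C^n$ extends continuously to $\cA_n$.

We call $\Sigma\in\cA_n$ \defn{separated} if all the differences are infinite, and write $\pp_{ij}\in S^1$ for the direction of $z_j-z_i$. At an arbitrary point the indices fall into \defn{blocks}, within which differences are finite. The point is determined by these finite differences and by the separated configuration formed by the blocks. A sequence in $\C^n/\C$ converges to it exactly when both kinds of data converge.

\section{The defect of an object}\label{sec:defect}

In this section $\CC$ is any triangulated category.

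\begin{definition}
Let $\sigma=(P,Z)$ be a stability condition. The \defn{profile} of $E\in\CC$ is the function
\[
w_E(\theta)=\Im\big(e^{-\ii\pi\theta}Z(H^{(\theta,\theta+1]}E)\big)\geq0 .
\]
The \defn{defect} of $E$ at $\phi$ is $\delta(E,\phi)=\delta^+(E,\phi)+\delta^-(E,\phi)$, where
\[
\delta^+(E,\phi)=\frac\pi2\int_\phi^\infty w_E(\theta)\,d\theta,\qquad
\delta^-(E,\phi)=\frac\pi2\int_{-\infty}^{\phi-1}w_E(\theta)\,d\theta .
\]
\end{definition}

An HN factor of mass $m_i$ and phase $\phi_i$ contributes $m_i\sin\pi(\phi_i-\theta)$ to the profile on $[\phi_i-1,\phi_i)$, and nothing elsewhere. Put $g(s)=\sin^2\big(\frac\pi2\min(|s|,1)\big)$. Integration gives
\[
\delta^+(E,\phi)=\sum_{\phi_i>\phi}m_i\,g(\phi_i-\phi),\qquad
\delta^-(E,\phi)=\sum_{\phi_i<\phi}m_i\,g(\phi_i-\phi).
\]
It also gives $m(E)=\frac\pi2\int w_E$. More generally $m^t(E)$ is a fixed positive multiple of $\int e^{t\theta}w_E(\theta)\,d\theta$. Note that $w_{E[1]}(\theta)=w_E(\theta-1)$.

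\begin{lemma}\label{lem:defect}
The following hold:
\begin{enumerate}
\item The functions $w_E(\theta)$, $m^t(E)$ and $\delta^\pm(E,\phi)$ are additive on direct sums and subadditive on exact triangles.
\item $m(E)-2\delta(E,\phi)\leq\Re\big(e^{-\ii\pi\phi}Z(E)\big)$.
\item $\delta(E,\phi)\leq2\delta(E,\psi)+2g(\phi-\psi)\,m(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $H^{(\theta,\theta+1]}$ is cohomological, and $\Im(e^{-\ii\pi\theta}Z)$ is additive and non-negative on $P(\theta,\theta+1]$. This proves (1) for the profile, and the rest of (1) follows by integration. Part (2) follows from $\cos\pi s\geq1-2g(s)$. Part (3) holds because $\sqrt g$ is subadditive.
\end{proof}

The subadditivity of $m^t$ is due to Ikeda \cite{Ike21}; see \cite{HR26} for related estimates on truncations. We also need a lower bound. It says that little cancellation occurs in a filtration which is nearly an HN filtration. For $F\in\CC$ and $\phi\in\R$ put
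\[
e_{F,\phi}(\theta)=
\begin{cases}
w_F(\theta+1)&\theta\geq\phi,\\
\sum_{l\in\mathbb Z\setminus0}w_F(\theta+l)&\phi-1\leq\theta<\phi,\\
w_F(\theta-1)&\theta<\phi-1.
\end{cases}
\]
This involves only the values of $w_F$ outside $[\phi-1,\phi)$, and $\frac\pi2\int e_{F,\phi}\leq2\delta(F,\phi)$.

\begin{lemma}\label{lem:cancel}
Suppose $E$ has a filtration with factors $F_1,\dots,F_r$, and let $\phi_1>\dots>\phi_r$ be real numbers. Let $E_\theta$ be the subquotient formed by the $F_i$ with $\phi_i\in(\theta,\theta+1]$. Then
\[
\Im\big(e^{-\ii\pi\theta}Z(E_\theta)\big)\leq w_E(\theta)+\sum_ie_{F_i,\phi_i}(\theta).
\]
\end{lemma}

\begin{proof}
The object $E_\theta$ is an iterated extension of $E$, of the $F_i[-1]$ with $\phi_i\leq\theta$, and of the $F_i[1]$ with $\phi_i>\theta+1$. Therefore
\[
w_{E_\theta}(\theta)\leq w_E(\theta)+\sum_{\phi_i\leq\theta}w_{F_i}(\theta+1)+\sum_{\phi_i>\theta+1}w_{F_i}(\theta-1).
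\]
The left hand side in the statement equals $\sum_l(-1)^lw_{E_\theta}(\theta+l)$. Bound the terms with $l\neq0$ by applying subadditivity to the filtration of $E_\theta$.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $\sigma=(P,Z)$ and $\tau=(Q,Z)$ be stability conditions and let $\epsilon<\frac14$. If $\delta_\tau(E,\phi)\leq\epsilon|Z(E)|$ for all $\phi\in\R$ and $E\in P(\phi)$, then $\sigma=\tau$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:cancel}, for $\tau$, to the $\sigma$-HN filtration of an object $Y$. The left hand side is the $\sigma$-profile of $Y$. Integrating gives
\begin{equation}\label{eq:twosided}
(1-2\epsilon)\,m_\sigma(Y)\leq m_\tau(Y).
\end{equation}

Fix $\phi$, and call $E\in P({\geq}\phi)$ bad if it has a non-zero morphism to an object of $Q({\leq}\phi-\frac12)$. Suppose $E$ is bad. Then the canonical morphism to $Y=H_\tau^{\leq\phi-1/2}E$ is non-zero. Subadditivity over the $\sigma$-HN factors of $E$ gives $\delta^-_\tau(E,\phi)\leq\epsilon\,m_\sigma(E)$. Since $g(\frac12)=\frac12$, we get $m_\tau(Y)\leq2\epsilon\,m_\sigma(E)$.

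The morphism $E\to Y$ factors through $E'=H_\sigma^{\geq\phi}Y$. So $E'$ is bad too, and by \eqref{eq:twosided}
\[
m_\sigma(E')\leq m_\sigma(Y)\leq\frac{2\epsilon}{1-2\epsilon}\,m_\sigma(E).
\]
The factor is less than one. Iterating produces non-zero objects of arbitrarily small mass, which is impossible.

Hence there are no bad objects, and $P({\geq}\phi)\subseteq Q({>}\phi-\frac12)$. The dual argument gives $P({\leq}\phi)\subseteq Q({<}\phi+\frac12)$. So $d(P,Q)\leq\frac12$, and (B2) applies.
\end{proof}

\section{Glueing of slicings and of stability conditions}\label{sec:glue}

In this section $\CC=\langle\CC_1,\dots,\CC_n\rangle$ is any triangulated category for which the right adjoints $r_j$ exist. Its lattice is the direct sum of the lattices of the factors.

\subsection{Glueing slicings}

The next result is the version for slicings of the glueing of t-structures in \cite[\S1.4]{BBD82}. For $n=2$ the outcome is compatible with $(P_1,P_2)$ in the sense of \cite[\S3]{BPPW}.

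\begin{proposition}\label{prop:slicing}
Let $P_j$ be a slicing of $\CC_j$ for each $j$. Then
\[
P(\phi)=\{E\in\CC: p_jE\in P_j({\geq}\phi)\text{ and }r_jE\in P_j({\leq}\phi)\text{ for all }j\}
\]
defines a slicing of $\CC$. Omitting zero terms, its extremal phases are
\begin{equation}\label{eq:phases}
\phi_P^-(E)=\min_j\phi^-_{P_j}(p_jE),\qquad\phi^+_P(E)=\max_j\phi^+_{P_j}(r_jE).
\end{equation}
\end{proposition}

\begin{proof}
For $j\geq2$ both $p_j$ and $r_j$ factor through the projection to $\langle\CC_2,\dots,\CC_n\rangle$. By induction we may therefore assume $n=2$, so that $r_2=p_2$. Let $\CC^{\geq\phi}$ be defined by the conditions on the $p_j$, and $\CC^{\leq\phi}$ by those on the $r_j$. Define $\CC^{>\phi}$ and $\CC^{<\phi}$ similarly. The triangle $p_2E\to E\to p_1E$ and adjunction show that
\[
\Hom(\CC^{\geq\phi},\CC^{<\phi})=0=\Hom(\CC^{>\phi},\CC^{\leq\phi}).
\]

We construct an HN filtration of $E$ by induction on the number of HN factors of $p_2E$. If there are none then $E\in\CC_1$, and $P_1(\phi)\subseteq P(\phi)$. Otherwise let $B\in P_2(\phi)$ be the top factor of $p_2E$, and set
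\[
E'=\cone(B\to E),\qquad A=H^{\geq\phi}(r_1E'),\qquad E''=\cone(A\to E').
\]
Then $E''\in\CC^{<\phi}$. It has an HN filtration by induction, and the phases are less than $\phi$ by the vanishing above. The fibre $F$ of $E\to E''$ sits in a triangle $B\to F\to A$. So $F\in\CC^{\geq\phi}$ and $p_2F=B$. The cone of $H^{>\phi}(r_1F)\to F$ therefore lies in $P(\phi)$. The factors of $H^{>\phi}(r_1F)$, then this cone, then the factors of $E''$ form an HN filtration of $E$.

The vanishing also identifies $P({\geq}\phi)$ with $\CC^{\geq\phi}$ and $P({\leq}\phi)$ with $\CC^{\leq\phi}$. This is \eqref{eq:phases}.
\end{proof}

We call $P$ the \defn{glued slicing}. By \eqref{eq:phases}, changing each $P_j$ by at most $\epsilon$ changes $P$ by at most $\epsilon$. Also, $P$ can be formed in stages by first glueing blocks of consecutive factors.

\begin{definition}
Let $\sigma_j=(P_j,Z_j)\in\Stab(\CC_j)$. We write $\gl(\sigma_1,\dots,\sigma_n)$ for a stability condition with charge $\bigoplus Z_j$ whose slicing has distance less than $\frac12$ from the glued slicing.
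\end{definition}

It is unique by (B2). By (B3) it exists on an open subset of $\prod\Stab(\CC_j)$, and $\gl$ is a local homeomorphism there.

\subsection{The main estimate}

Fix $\sigma_j=(P_j,Z_j)$ and assume that $r_i|_{\CC_j}$ is $K$-bounded for all $i<j$. Write $m_j$ and $\delta_j$ for the mass and defect of $\sigma_j$. Given $z\in\C^n$ with $z_j=x_j+\ii\pi\theta_j$, let $P$ be the slicing glued from those of the $e^{z_j}\sigma_j$. Put
\[
Z=\bigoplus_je^{z_j}Z_j,\qquad\mu(E)=\sum_je^{x_j}m_j(p_jE),\qquad\gap(z)=\min_{i<j}\max(x_j-x_i,\theta_j-\theta_i).
\]
The function $\mu$ is subadditive and $|Z|\leq\mu$.

\begin{proposition}\label{prop:estimate}
There is $M$, depending only on $n$ and $K$, such that every $E\in P(\phi)$ satisfies
\begin{equation}\label{eq:est1}
\delta_j(p_jE,\phi-\theta_j)\leq M\sum_{l>j,\ \theta_l-\theta_j<M}m_l(p_lE).
\end{equation}
If $\gap(z)\geq R\geq M$ and $\eta=nMe^{-R}$ then
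\begin{equation}\label{eq:est2}
\sum_je^{x_j}\delta_j(p_jE,\phi-\theta_j)\leq\eta\,\mu(E)
\qquad\text{and}\qquad
\Re\big(e^{-\ii\pi\phi}Z(E)\big)\geq(1-2\eta)\,\mu(E).
\end{equation}
\end{proposition}

\begin{proof}
Put $A_j=p_jE$ and $s_j=\phi-\theta_j$. Then $A_j\in P_j({\geq}s_j)$ and $r_jE\in P_j({\leq}s_j)$.

Let $l>j$. An HN factor $B$ of $A_l$ has $\delta_j^+(r_jB,s)=0$ unless its phase exceeds $s-K$. In that case $\delta_j^+(r_jB,s)\leq Km_l(B)$, and $B$ contributes its whole mass to $\delta_l^+(A_l,s-K-1)$. Hence
\[
\delta^+_j(r_jA_l,s)\leq K\delta^+_l(A_l,s-K-1).
\]
For $s\geq s_j$ we have $\delta_j^+(r_jE,s)=0$. The triangle \eqref{eq:rp} then gives
\begin{equation}\label{eq:recursion}
\delta_j^+(A_j,s)\leq\delta_j^+(r_jE_{>j}[1],s)\leq K\sum_{l>j}\delta_l^+(A_l,s-K-2).
\end{equation}

We claim there are constants $M_j$, depending only on $n$ and $K$, such that
\[
\delta_j^+(A_j,s)\leq M_j\sum_{l>j,\ s<s_l+M_j}m_l(A_l)\qquad\text{for all }s\geq s_j .
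\]
This follows from \eqref{eq:recursion} by descending induction on $j$. A term with $s-K-2<s_l$ is at most $m_l(A_l)$, and every other term is covered by the claim for $l$.

Take $s=s_j$ and $M=\max M_j$. Since $\delta_j^-(A_j,s_j)=0$ we obtain \eqref{eq:est1}. If $\gap(z)\geq R\geq M$, every index $l$ occurring in \eqref{eq:est1} has $x_l-x_j\geq R$. This gives the first inequality of \eqref{eq:est2}. The second follows from Lemma~\ref{lem:defect}(2).
\end{proof}

The estimate does not say that the components of $E$ in the lighter factors have small mass. They may be arbitrarily large. It says that their charges point in almost the right direction.

\subsection{Correcting the slicing}

\begin{lemma}\label{lem:bootstrap}
Let $(Q,Z)$ be a stability condition and $P$ a slicing with $d(P,Q)<\frac14$. Let $\epsilon<\frac14$, and suppose $Z(E)\in\R_{>0}\,e^{\ii\pi[\phi-\epsilon,\phi+\epsilon]}$ for all $\phi$ and all non-zero $E\in P(\phi)$. Then $d(P,Q)\leq\epsilon$.
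\end{lemma}

\begin{proof}
Let $0\neq E\in Q(\psi)$ and let $A\to E\to E'$ be the triangle in which $A\in P(\phi)$ is the top $P$-HN factor. Then $|\phi-\psi|<\frac14$, and $A$ and $E'$ lie in $Q(\psi-\frac12,\psi+\frac12)$. No object of $Q({>}\psi)$ maps non-trivially to $E$ or to $E'[-1]$. So $A\in Q(\psi-\frac12,\psi]$. Comparing the two constraints on the argument of $Z(A)$ gives $\phi\leq\psi+\epsilon$. The bottom factor is treated dually, and (B1) applies.
\end{proof}

\begin{theorem}\label{thm:glue}
For each $0<\epsilon\leq\frac1{16}$ there is $R$, depending only on $n$, $K$ and $\epsilon$, with the following property. If $\gap(z)\geq R$ then $\tau=\gl(e^{z_1}\sigma_1,\dots,e^{z_n}\sigma_n)$ exists, its slicing is within $\epsilon$ of $P$, and $\mu\leq2m_\tau$.

If $\CC$ is smooth and proper and $\sigma_j\in\Sb(\CC_j)$, then a suitable $K$ exists and $\tau\in\Sb(\CC)$.
\end{theorem}

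\begin{proof}
Choose $R\geq M$ with $1-2\eta\geq\cos\pi\epsilon$. For $u\geq0$ replace each $\theta_j$ by $\theta_j+ju$. Write $P^u$ and $Z^u$ for the resulting slicing and charge. The gap does not decrease and $\mu$ does not change. By \eqref{eq:est2}, each pair $(P^u,Z^u)$ satisfies the condition on arguments in Lemma~\ref{lem:bootstrap}. Call $u$ good if there is a stability condition $(Q,Z^u)$ with $d(P^u,Q)\leq\epsilon$.

\Step{1} All large $u$ are good.

For large $u$ the sums in \eqref{eq:est1} are empty. Then $Z^u(E)=\mu(E)e^{\ii\pi\phi}$ for $E\in P^u(\phi)$. The support property of the $\sigma_j$ bounds the norm of the class of $E$ by a multiple of $\mu(E)$. So $(P^u,Z^u)$ is itself a stability condition.

\Step{2} If $u$ is good then $\mu(E)\leq2|Z^u(E)|$ for all $E\in Q(\psi)$.

The $P^u$-HN factors $F$ of $E$ have phases within $\epsilon$ of $\psi$. By \eqref{eq:est2},
\[
\Re\big(e^{-\ii\pi\psi}Z^u(F)\big)\geq\cos(2\pi\epsilon)\cos(\pi\epsilon)\,\mu(F)\geq\tfrac12\mu(F).
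\]
Now sum over the factors.

\Step{3} There is $h>0$ such that, if $u$ is good and $|u'-u|<h$, then $u'$ is good.

By Step 2, every $Q$-semistable $E$ satisfies
\[
|Z^{u'}(E)-Z^u(E)|\leq\pi nh\,\mu(E)\leq2\pi nh\,|Z^u(E)|.
\]
Choose $h$ with $2\pi nh<\sin\frac\pi{16}$. Then (B3) gives a stability condition $(Q',Z^{u'})$ with $d(Q,Q')<\frac1{16}$. Since $d(P^u,P^{u'})\leq nh<\frac1{16}$, we have $d(P^{u'},Q')<\frac14$. Lemma~\ref{lem:bootstrap} improves this to $\epsilon$.

\smallskip
Hence $0$ is good, and Step 2 gives $\mu\leq2m_\tau$. In the smooth and proper case $K$ exists by Lemma~\ref{lem:bounded}. The restriction of $\Hom(G,-)$ to $\CC_j$ is representable. So $\dim\Hom(G,E)\leq\sum_j\dim\Hom(G,p_jE)$ is at most a multiple of $\mu(E)$, and $\tau$ has a mass--Hom bound.
\end{proof}

Semistable objects of a factor need not be semistable in $\CC$. They become so after a bounded modification.

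\begin{lemma}\label{lem:lift}
After enlarging $M=M(n,K)$ the following holds. For each $B\in P_j(\psi)$ there is $\tilde B\in P(\psi+\theta_j)$ with $p_j\tilde B=B$ and $p_l\tilde B=0$ for $l>j$. For $i<j$ the object $p_i\tilde B$ lies in $P_i[\psi-M,\psi+M]$, has $\sigma_i$-mass at most $Mm_j(B)$, and vanishes if $\theta_j-\theta_i>M$.
\end{lemma}

\begin{proof}
Put $s_i=\psi+\theta_j-\theta_i$ and start with $E=B$. For $i=j-1,\dots,1$ in turn, replace $E$ by the cone of $H^{\geq s_i}(r_iE)\to E$. The new $p_iE$ is the shift by one of this truncation, and the new $r_iE$ lies in $P_i({<}s_i)$. The step changes neither $p_lE$ nor $r_lE$ for $l>i$. So the final object lies in $P(\psi+\theta_j)$. The bounds on masses and phases follow by induction from $K$-boundedness. The last claim holds because $p_i\tilde B\in P_i({\geq}s_i)$.
\end{proof}

\section{Degenerating sequences of stability conditions}\label{sec:limits}

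From now on $\CC$ is smooth and proper. Fix a decomposition, stability conditions $\sigma_j\in\Sb(\CC_j)$ and a sequence $z^k\in\C^n$. We keep the notation $P$, $Z$, $\mu$, $x_j$, $\theta_j$ and suppress the dependence on $k$. If $B\in P_j(\psi)$ we write $\phi_B=\psi+\theta_j$. The symbol $o(1)$ denotes a quantity which tends to zero as $k\to\infty$, uniformly in the objects concerned.

\begin{definition}\label{def:modelled}
A sequence $\tau_k=(Q_k,W_k)$ in $\Stab(\CC)$ is \defn{modelled} on $(\sigma_j,z^k)$ if for each $j$:
\begin{enumerate}[(M1)]
\item $e^{-z_j}W_k|_{\Lambda_j}\to Z_j$;
\item $\delta_{\tau_k}(B,\phi_B)=o(1)\,\mu(B)$ for all $\sigma_j$-semistable $B\in\CC_j$.
\end{enumerate}
\end{definition}

By the support property, (M1) implies $|W_k(E)-Z(E)|=o(1)\,\mu(E)$ for all $E$. If (M1) and (M2) hold for an index $i$, then Lemma~\ref{lem:defect}(1) and (2) give, for large $k$,
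\begin{equation}\label{eq:massupper}
m_{\tau_k}(A)\leq2\mu(A)\qquad\text{for all }A\in\CC_i .
\end{equation}

\subsection{Modelled sequences are glued}

We say that $z^k$ \defn{spreads} if we are given subsets $L_j\subseteq\{1,\dots,j-1\}$ such that $x_j-x_i\to+\infty$ for $i\in L_j$, and $\theta_j-\theta_i\to+\infty$ for the other $i<j$. A \defn{lift} of $B\in\CC_j$ is an object $\tilde B$ with $p_j\tilde B\cong B$ and $p_i\tilde B=0$ for $i\notin L_j\cup\{j\}$. Lifts may depend on $k$.

\begin{proposition}\label{prop:equiv}
Suppose $z^k$ spreads and \textup{(M1)} holds. Then the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\tau_k$ is modelled on $(\sigma_j,z^k)$.
\item For large $k$ we have $\tau_k=\gl(\sigma_1^k,\dots,\sigma_n^k)$, where $e^{-z_j}\sigma_j^k\to\sigma_j$.
\item Each $\sigma_j$-semistable $B$ has a lift whose $\tau_k$-phases are all within $o(1)$ of $\phi_B$, and with $W_k(\tilde B)=(1+o(1))Z(B)$.
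\item Each $\sigma_j$-semistable $B$ has a lift with $\delta_{\tau_k}(\tilde B,\phi_B)=o(1)\,\mu(B)$.
\end{enumerate}
When they hold, $d(P,Q_k)\to0$.
\end{proposition}

\begin{proof}
We have $\gap(z^k)\to\infty$, and one constant $K$ works near the $\sigma_j$. So, by Theorem~\ref{thm:glue}, any sequences $\sigma_j^k$ with $e^{-z_j}\sigma_j^k\to\sigma_j$ glue for large $k$. The resulting slicings are within $o(1)$ of $P$.

(ii) $\Rightarrow$ (iii): Use Lemma~\ref{lem:lift}. For large $k$ its object $\tilde B\in P(\phi_B)$ is a lift. Its components in the $\CC_i$ with $i\in L_j$ contribute $o(1)\,\mu(B)$ to the charge.

(iii) $\Rightarrow$ (iv) is clear.

(iv) $\Rightarrow$ (i): We prove (M2) by induction on $j$. Let $r$ be right adjoint to the inclusion of $\langle\CC_i:i\in L_j\rangle$. The cone of $B\to\tilde B$ lies in this subcategory, so it is also the cone of $rB\to r\tilde B$. The square formed by these two morphisms is thus homotopy cartesian, and there is an exact triangle
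\[
rB\to B\oplus r\tilde B\to\tilde B .
\]
Hence $\delta_{\tau_k}(B,\phi_B)\leq\delta_{\tau_k}(\tilde B,\phi_B)+m_{\tau_k}(rB)$. The functors $p_ir|_{\CC_j}$ are bounded by Lemma~\ref{lem:bounded}. By induction and \eqref{eq:massupper}, the last term is at most a constant times $\sum_{i\in L_j}e^{x_i}m_j(B)$. This is $o(1)\,\mu(B)$.

(i) $\Rightarrow$ (ii): By (M1) there are $\sigma_j^k$ with charge $W_k|_{\Lambda_j}$ and $e^{-z_j}\sigma^k_j\to\sigma_j$. Let $\tau_k'$ be the result of glueing them. It has the same charge as $\tau_k$.

Let $F\in P(\phi)$, and let $B$ run through the $\sigma_j$-HN factors of all the $p_jF$. Lemma~\ref{lem:defect}(3), (M2), \eqref{eq:massupper} and \eqref{eq:est2} give
\begin{align*}
\delta_{\tau_k}(F,\phi)&\leq\sum_B\big(2\delta_{\tau_k}(B,\phi_B)+4g(\phi_B-\phi)\,\mu(B)\big)\\
&=o(1)\,\mu(F)+4\sum_je^{x_j}\delta_j(p_jF,\phi-\theta_j)=o(1)\,\mu(F).
\end{align*}
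Now let $E$ be $\tau_k'$-semistable of phase $\psi$. Its $P$-HN factors $F$ have phases within $o(1)$ of $\psi$, and $m_{\tau_k}(F)\leq2\mu(F)$. Using Lemma~\ref{lem:defect}(3) again, $\delta_{\tau_k}(E,\psi)=o(1)\sum_F\mu(F)$. On the other hand \eqref{eq:est2} and (M1) give $|W_k(E)|\geq(1-o(1))\sum_F\mu(F)$. By Theorem~\ref{thm:rigid}, $\tau_k=\tau_k'$ for large $k$.
\end{proof}

\subsection{Deformed masses}

\begin{proposition}\label{prop:masses}
Let $T>0$. Suppose $z^k$ spreads and $x_j-x_i-T|\theta_j-\theta_i|\to+\infty$ for $i\in L_j$. Then $\tau_k$ is modelled on $(\sigma_j,z^k)$ if and only if, for each $j$ and each $|t|\leq T$,
\begin{equation}\label{eq:masses}
m^t_{\tau_k}(E)=(1+o(1))\,e^{x_j+t\theta_j}\,m^t_{\sigma_j}(E)\qquad\text{uniformly for }E\in\CC_j .
\end{equation}
\end{proposition}

\begin{proof}
Assume \eqref{eq:masses} and let $B$ be $\sigma_j$-semistable. Let $\nu$ be the measure on $\R$ with weight $m_i/\mu(B)$ at $\phi_i-\phi_B$ for each $\tau_k$-HN factor of $B$. The cases $t=0,\pm T$ show that $\nu$ has total weight $1+o(1)$ and that $\int(\cosh Ts-1)\,d\nu=o(1)$. Hence $\int g\,d\nu=o(1)$ and $\int e^{\ii\pi s}d\nu=1+o(1)$. The first is (M2). The second gives (M1), because semistable classes span $\Lambda_j$.

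We prove the converse by induction on $j$. Write $w$ for profiles with respect to $\tau_k$, and $w^0$ for profiles with respect to $e^{z_j}\sigma_j$. For $\sigma_j$-semistable $B$ put $\|f\|_B=\int e^{T|\theta-\phi_B|}|f(\theta)|\,d\theta$. Take the lift from Lemma~\ref{lem:lift} and form the triangle $B\to\tilde B\to A$.

The bounds in that lemma, with the inductive hypothesis for $t=\pm T$, show that $\|w_A\|_B$ is at most a constant times $\sum_{i\in L_j}e^{x_i+T|\theta_j-\theta_i|}m_j(B)$. This is $o(1)\,\mu(B)$. We have $|w_B-w_{\tilde B}|\leq w_A+w_{A[-1]}$. This lift satisfies Proposition~\ref{prop:equiv}(iii), so $\|w_{\tilde B}-w^0_B\|_B=o(1)\,\mu(B)$. Therefore
\begin{equation}\label{eq:profiles}
\|w_B-w_B^0\|_B=o(1)\,\mu(B).
\end{equation}

This proves \eqref{eq:masses} for semistable objects. The upper bound for general $E\in\CC_j$ follows by subadditivity. For the lower bound apply Lemma~\ref{lem:cancel} to the $\sigma_j$-HN filtration of $E$, with factors $B$. Together with (M1) it gives
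\[
w_E^0\leq w_E+\sum_B\big(e_{B,\phi_B}+o(1)\,\mu(B)\,\mathbf 1_{[\phi_B-1,\phi_B)}\big).
\]
Multiply by $e^{t\theta}$ and integrate. The function $e_{B,\phi_B}$ involves only values of $w_B$ at points where $w_B^0$ vanishes. So by \eqref{eq:profiles} the term indexed by $B$ contributes $o(1)\,e^{t\phi_B}\mu(B)$, as required.
\end{proof}

\subsection{Mutation}

\begin{lemma}\label{lem:mutation}
Suppose $x_{i+1}-x_i\to+\infty$. Then $\tau_k$ is modelled on $(\sigma_j,z^k)$ if and only if it is modelled on the data obtained by left mutation at $i$, with $z_i$ and $z_{i+1}$ interchanged.
\end{lemma}

\begin{proof}
Either statement includes (M1) and (M2) for $\CC_i$. By Lemma~\ref{lem:bounded} and \eqref{eq:massupper}, we have $m_{\tau_k}(r_iB)=o(1)\,\mu(B)$ for $B\in\CC_{i+1}$. So the charges and the defects of $B$ and $\mathbb LB$ differ by $o(1)\,\mu(B)$.
\end{proof}

\begin{corollary}\label{cor:mutation}
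For large $R$ the stability conditions $\gl(e^{z_1}\sigma_1,\dots,e^{z_n}\sigma_n)$ with $\gap(z)\geq R$ lie in one component of $\Stab(\CC)$. This component is unchanged by mutating the decomposition.
\end{corollary}

\begin{proof}
The path in the proof of Theorem~\ref{thm:glue} joins any such $z$ to the convex region where $\theta_j-\theta_i\geq R$ for all $i<j$. This proves the first claim. Now take $x_l=0$ and $\theta_l=2lk$ for $l\neq i+1$, and take $x_{i+1}=k$ and $\theta_{i+1}=\theta_i-k$. This sequence spreads for the given order and for the order mutated at $i$. By Proposition~\ref{prop:equiv} and Lemma~\ref{lem:mutation}, the glued sequence is eventually also glued from the mutated decomposition, with normalised data converging to the transported $\sigma_j$.
\end{proof}

\section{The space of augmented stability conditions}\label{sec:space}

A separated configuration has a unique labelling with $\pp_{ij}\in e^{\ii\pi[0,1)}$ for all $i<j$. We call this its \defn{canonical order}.

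\begin{definition}\label{def:aug}
A point $\xi$ of $\ASb(\CC)$ consists of a decomposition $\CC=\langle\CC_1,\dots,\CC_n\rangle$, points $\sigma_j\in\PSb(\CC_j)$, and a separated $\Sigma\in\cA_n$ in canonical order. We put
\[
L_j=\{i:\pp_{ij}=1\}\qquad\text{and}\qquad\CC_{\leq j}=\langle\CC_i:i\in L_j\cup\{j\}\rangle .
\]
\end{definition}

The subcategories $\CC_{\leq j}$ form a multi-scale decomposition as in \cite{HR25}, with graded pieces $\CC_j$. The points with $n=1$ form $\PSb(\CC)$. The generic points of \cite{HR25} are those at which every $L_j$ is empty.

\begin{definition}\label{def:conv}
A sequence $\tau_k\in\Stab(\CC)$ \defn{converges} to $\xi$ if there are $z^k\in\C^n$, converging to $\Sigma$ in $\cA_n$, such that \eqref{eq:masses} holds for each $j$ and each $t\in\R$.
\end{definition}

This depends only on the $\C$-orbits of the $\tau_k$ and of the $\sigma_j$. A sequence $z^k\to\Sigma$ satisfies the hypothesis of Proposition~\ref{prop:masses} for every $T$. So $\tau_k$ converges to $\xi$ exactly when it is modelled on $(\sigma_j,z^k)$ for some $z^k\to\Sigma$.

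\subsection{Uniqueness of limits}

As in \cite{HJR24}, we recover the decomposition from the growth of phases and masses.

\begin{proposition}\label{prop:unique}
A sequence converges to at most one point of $\ASb(\CC)$.
\end{proposition}

\begin{proof}
Suppose $\tau_k$ converges to $\xi$, with parameters $z^k$. We may pass to subsequences.

\Step{1} Reordering the factors.

Assume that all $x_j-x_i$ and $\theta_j-\theta_i$ converge in $[-\infty,\infty]$. Say that $i$ precedes $j$ if $\theta_j-\theta_i\to+\infty$, or if this difference is bounded and $x_j-x_i\to+\infty$. This is a total order. If $i<j$ but $j$ precedes $i$, then $\pp_{ij}=1$ and so $x_j-x_i\to+\infty$.

Sort the factors into the new order by interchanging adjacent inverted pairs, following a fixed rule. By Lemma~\ref{lem:mutation}, the sequence is modelled on the mutated data. We can recover $\xi$ from these data by undoing the mutations, since $\Sigma$ determines the canonical order. We now relabel in the new order, for which $z^k$ spreads.

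\Step{2} Let $E\neq0$ and let $j=j(E)$ be maximal with $p_jE\neq0$. Then $\phi^+_{\tau_k}(E)-\theta_j$ is bounded. Moreover, for every large constant $c$, the sequence $e^{-x_j}\delta^+_{\tau_k}(E,\theta_j-c)$ is eventually bounded away from $0$ and $\infty$.

We have $r_jE=p_jE$, and $r_lE=0$ for $l>j$. So the first claim follows from \eqref{eq:phases} and $d(P,Q_k)\to0$.

Fix an object of $\CC_i$ with $i<j$. Its value under $\delta^+_{\tau_k}(-,\theta_j-c)$ is $o(e^{x_j})$. This follows from the first claim if $\theta_j-\theta_i\to\infty$, and from \eqref{eq:massupper} otherwise. So for the second claim we may assume $E\in\CC_j$. The upper bound is then \eqref{eq:massupper}.

For the lower bound let $B\to E\to E'$ be the triangle in which $B$ is the top $\sigma_j$-HN factor. With all quantities taken for $\tau_k$,
\[
\delta^+(E,\phi_B-1)\geq\delta^+(B,\phi_B-1)-\delta^+(E'[-1],\phi_B-1)=m(B)-\delta^-(B,\phi_B)-\delta^+(E',\phi_B).
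\]
By (M1) and (M2) the right hand side is asymptotic to $\mu(B)$. This suffices, as $\delta^+(E,s)$ is non-increasing in $s$.

\Step{3} Conclusion.

Suppose $\tau_k$ also converges to $\xi'$, and reorder its data in the same way. By Step 2, $z_{j(E)}-z'_{j'(E)}$ is bounded for each $E\neq0$. Distinct indices have divergent differences, and the order is defined by these differences. Hence $j(E)=j'(E)$ for all $E$. So the filtrations by the subcategories $\langle\CC_1,\dots,\CC_j\rangle$ agree, and therefore so do the decompositions. The limiting configurations agree too.

Pass to a subsequence on which $z_j-z_j'$ converges. Changing the representative $\sigma_j'$, assume that the limit is zero. Then (M1) gives $Z_j=Z_j'$. For $0\neq E\in\CC_j$, formula \eqref{eq:phases} shows that $\phi^-_{\tau_k}(E)-\theta_j$ converges both to $\phi^-_{\sigma_j}(E)$ and to $\phi^-_{\sigma_j'}(E)$. So $\sigma_j=\sigma_j'$, and $\xi=\xi'$.
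\end{proof}

\subsection{Charts}

\begin{construction}\label{con:chart}
Fix $\xi$ and representatives $\sigma_j$. For $a=1,\dots,N$ choose $\sigma_{j(a)}$-semistable objects $E_a\in\CC_{j(a)}$ whose classes form a basis of $\Lambda\otimes\mathbb Q$. Put $\zeta_a^0=\log m(E_a)+\ii\pi\phi(E_a)$. Let $q_\xi\in\cA_N$ be the point with blocks $\{a:j(a)=j\}$, with differences $\zeta^0_a-\zeta^0_b$ inside the blocks, and with configuration of blocks $\Sigma$.

Choose an index $a_j$ in each block. For $\zeta\in\C^N$ near $q_\xi$ put $z_j=\zeta_{a_j}-\zeta^0_{a_j}$. Let $\sigma_j(\zeta)$ be the stability condition on $\CC_j$ for which $E_a$ has charge $e^{\zeta_a}$ and $e^{-z_j}\sigma_j(\zeta)$ is close to $\sigma_j$. Choose a small angle $\alpha$ and an open neighbourhood $U$ of $q_\xi$, with interior part $U^\circ=U\cap(\C^N/\C)$, such that on $U$:
\begin{enumerate}[(a)]
\item $e^{-z_j}\sigma_j(\zeta)$ stays in a small coordinate neighbourhood of $\sigma_j$, on which one constant $K$ works;
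\item $\gap(z)$ is large enough for Theorem~\ref{thm:glue}, with $\epsilon=\frac1{16}$, to apply to any set of consecutive factors;
\item for $i<j$ the direction of $z_j-z_i$ is within $\alpha$ of $\pp_{ij}$.
\end{enumerate}
We take $\alpha<\frac\pi4$ so small that the directions allowed in (c) lie in a closed arc of length less than $\pi$, and lie in the open upper half-plane when $\pp_{ij}\neq1$.

For $\zeta\in U^\circ$ define $G(\zeta)=\gl(\sigma_1(\zeta),\dots,\sigma_n(\zeta))\in\PSb(\CC)$. This map is a local homeomorphism. It is also injective. Indeed the glued stability condition $\tau$ determines $e^{\zeta_a}$, and it determines the branch of the logarithm because $\phi^-_\tau(E_a)$ is close to $\Im\zeta_a/\pi$ by \eqref{eq:phases}.

Now let $q\in U$ be arbitrary. Partition $\{1,\dots,n\}$ into blocks $I$ according to whether $z_j-z_i$ is finite at $q$. By (c), each block consists of consecutive indices. Put
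\[
\CC_I=\langle\CC_j:j\in I\rangle,\qquad y_I=z_{\min I},\qquad\sigma_j^q=\lim_{\zeta\to q}e^{-y_I}\sigma_j(\zeta),\qquad\sigma_I=\gl(\sigma_j^q:j\in I).
\]
The $y_I$ converge to a separated configuration $\Sigma_q$. It need not be in canonical order. However, by (c), any inverted pair $I'<I$ has $\Re(y_I-y_{I'})\to+\infty$. Sort the $\CC_I$ into canonical order by left mutations at adjacent inverted pairs. We obtain a point $G(q)\in\ASb(\CC)$. In particular $G(q_\xi)=\xi$.
\end{construction}

\begin{proposition}\label{prop:chart}
Let $q\in U$. A sequence $\tau_k$ converges to $G(q)$ if and only if $\tau_k=G(\zeta^k)$ modulo $\C$ for large $k$, where $\zeta^k\in U^\circ$ and $\zeta^k\to q$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:mutation}, convergence to $G(q)$ is equivalent to being modelled on the unsorted data $(\sigma_I,y^k)$ for some $y^k\to\Sigma_q$. Such a sequence $y^k$ spreads: let $L_I$ consist of those $I'<I$ for which the limiting direction of $y_I-y_{I'}$ is within $\alpha$ of $1$. By Proposition~\ref{prop:equiv}, the condition says that
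\[
\tau_k=\gl\big((\sigma_I^k)_I\big)\text{ for large }k,\qquad\text{where }e^{-y_I}\sigma^k_I\to\sigma_I .
\]
Glueing on $\CC_I$ is a local homeomorphism. So these sequences $\sigma_I^k$ are exactly those of the form $\gl(\sigma_j^k:j\in I)$ with $e^{-y_I}\sigma_j^k\to\sigma_j^q$. In turn, as $y^k\to\Sigma_q$ varies, these sequences $\sigma_j^k$ are exactly those of the form $\sigma_j(\zeta^k)$ with $\zeta^k\to q$.

It remains to compare glueing in two stages with glueing in one. The results have the same charge, and both slicings are within $\frac18$ of the slicing glued from the $\sigma_j^k$. They agree by (B2).
\end{proof}

\begin{theorem}\label{thm:corners}
There is a Hausdorff topology on $\ASb(\CC)$ in which every map $G$ of Construction~\ref{con:chart} is a homeomorphism onto an open subset. These charts make $\ASb(\CC)$ a topological manifold with corners with interior $\PSb(\CC)$. A sequence of interior points converges in this topology if and only if it converges in the sense of Definition~\ref{def:conv}.
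\end{theorem}

\begin{proof}
Each $G$ is injective. Suppose $G(q)=G(q')$ and choose $\zeta^k\to q$ in $U^\circ$. Then $G(\zeta^k)$ converges to $G(q')$. By Proposition~\ref{prop:chart} and injectivity on $U^\circ$, we get $\zeta^k\to q'$.

Next let $G$ and $G'$ be two charts with $G(q)=G'(q')$. Let $V'$ be an open neighbourhood of $q'$ whose closure lies in $U'$. If $\zeta^k\to q$ in $U^\circ$ then $G(\zeta^k)$ eventually lies in $G'(V'^\circ)$, by Proposition~\ref{prop:chart}. So $q$ has an open neighbourhood $V$ with $G(V^\circ)\subseteq G'(V'^\circ)$.

Any $q_1\in V$ is the limit of a sequence in $V^\circ$. A subsequence of the corresponding points of $V'^\circ$ converges to some $q_1'\in\overline{V'}$. By Propositions~\ref{prop:chart} and~\ref{prop:unique}, $G(q_1)=G'(q_1')$. Thus $G(V)\subseteq G'(\overline{V'})$. Since $V'$ can be arbitrarily small, the transition map $G'^{-1}G$ has open domain and is continuous. It preserves the codimension of corners, because this can be read off from the configuration $\Sigma$ of the point.

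The charts therefore define a manifold with corners. Proposition~\ref{prop:chart} identifies its convergent sequences of interior points. If two points had no disjoint neighbourhoods then, the interior being dense, some sequence of interior points would converge to both. They would be equal by Proposition~\ref{prop:unique}.
\end{proof}

\subsection{The average logarithmic charge}

The coordinates $\zeta_a$ are holomorphic logarithms of charges. In \cite{HR25} the logarithmic charge of an object which may be unstable is instead
\[
\ell_\tau(E)=\log m_\tau(E)+\ii\pi\bar\phi_\tau(E),\qquad\bar\phi_\tau(E)=\frac{d}{dt}\Big|_{t=0}\log m^t_\tau(E).
\]
Here $\bar\phi$ is the average of the HN phases, weighted by mass. These functions also give charts.

\begin{theorem}\label{thm:ell}
In Construction~\ref{con:chart} let $\tilde E_a\in\CC_{\leq j(a)}$ be any objects with $p_{j(a)}\tilde E_a\cong E_a$. Then $\tau\mapsto(\ell_\tau(\tilde E_a))_a$ extends to a homeomorphism from a neighbourhood of $\xi$ onto an open subset of $\cA_N$.
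\end{theorem}

\begin{proof}
Let $\tau(\zeta)$ be the glued stability condition and put $\Phi_a(\zeta)=\ell_{\tau(\zeta)}(\tilde E_a)-\zeta_a$. This is a function on $U^\circ$.

\Step{1} $\Phi_a$ extends continuously to $U$ and vanishes at $q_\xi$.

Let $\zeta^k\to q$ and let $I$ be the block containing $j(a)$. Proposition~\ref{prop:masses} applies to the decomposition into blocks, with $T=1$. The components of $\tilde E_a$ outside $\CC_I$ lie in blocks belonging to $L_I$, so their deformed masses are negligible. Hence the deformed masses of $\tilde E_a$ for $e^{-y_I}\tau(\zeta^k)$ converge to $m^t_{\sigma_I}(p_I\tilde E_a)$ for $|t|\leq1$.

These functions of $t$ are Laplace transforms of positive measures, so their derivatives at $0$ converge as well. Thus $\Phi_a$ has a limit at every $q\in U$, and the limit at $q_\xi$ is zero. We also see that the variance of the HN phases of $\tilde E_a$ tends to zero as $\zeta\to q_\xi$.

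\Step{2} After shrinking $U$, each $\Phi_a$ is locally $\frac14$-Lipschitz on $U^\circ$ for the maximum norm on $\C^N$.

By the support property, there are locally only finitely many possibilities for the list of classes of the HN factors of $\tilde E_a$. So $\Phi_a$ is locally a continuous selection from finitely many smooth functions. It is therefore locally Lipschitz, and almost everywhere its derivative is found by holding these classes fixed.

Consider a tangent vector with all $|\dot\zeta_b|\leq1$. Then $|\dot Z|$ is at most a fixed multiple of $\mu$. So, by Theorem~\ref{thm:glue}, the numbers $v_i=\dot Z(F_i)/Z(F_i)$ attached to the HN factors $F_i$ of $\tilde E_a$ are uniformly bounded. Put $\rho_i=m(F_i)/m(\tilde E_a)$ and $s=\sum\rho_i|\phi_i-\bar\phi|$. By Step 1, $s\to0$ as $\zeta\to q_\xi$. Differentiating gives
\[
\dot\ell(\tilde E_a)=\sum_i\rho_iv_i+\ii\pi\sum_i\rho_i(\phi_i-\bar\phi)\Re v_i,\qquad
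\frac{\dot Z(\tilde E_a)}{Z(\tilde E_a)}=\frac{\sum_i\rho_ie^{\ii\pi(\phi_i-\bar\phi)}v_i}{\sum_i\rho_ie^{\ii\pi(\phi_i-\bar\phi)}}.
\]
Both expressions equal $\sum\rho_iv_i+O(s)$. The second is also $\dot\zeta_a+o(1)$, because the classes of $\tilde E_a$ and $E_a$ differ by an element of $\bigoplus_{i\in L_{j(a)}}\Lambda_i$. So $\dot\Phi_a\to0$ as $\zeta\to q_\xi$.

\Step{3} Conclusion.

The map $q\mapsto q+\Phi(q)$ is continuous on $U$. It preserves the blocks and their configuration. Suppose two points $q$ and $q'$ close to $q_\xi$ have the same image. Then $q'=q+c$ for some $c\in\C^N$ which vanishes at one chosen index in each block. If $b$ is the chosen index in the block of $a$, then
\[
c_a=(\Phi_a-\Phi_b)(q)-(\Phi_a-\Phi_b)(q').
\]
So $c$ is small, and the segment $q+[0,1]c$ lies in $U$. Approximate it by segments in $U^\circ$. Step 2 gives $\|c\|\leq\frac12\|c\|$, so $q=q'$.

Near $q_\xi$ we thus have a continuous injection into $\cA_N$ which preserves the boundary and the interior. It is open by invariance of domain, applied to the doubles.
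\end{proof}

\section{Comparisons with other constructions}

\subsection{Augmented stability conditions of Halpern-Leistner and Robotis}\label{sub:HR}

The space in \cite{HR25} also contains points whose subcategories are not admissible. It is defined for categories which need not be smooth and proper, and the conjecture has a version in that generality. Theorems~\ref{thm:rigid} and~\ref{thm:glue} do not need smoothness or properness, but we make no claim about those further cases of the conjecture.

Convergence in \cite{HR25} has three parts. The first is pointwise convergence of logarithmic charges formed from deformed masses. The second is a uniform condition, expressed by a directed distance. The counterparts of these here are Propositions~\ref{prop:equiv} and~\ref{prop:masses}. Once charges converge, asking only for lifts of small defect already forces uniform control of all HN phases of suitable lifts, and of all deformed masses. The third part asks that stable objects have stable lifts. For our convergent sequences this is automatic.

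\begin{proposition}
Suppose $\tau_k$ converges to $\xi$, and let $B\in\CC_j$ be $\sigma_j$-stable. Then $B$ has a $\tau_k$-stable lift for all large $k$.
\end{proposition}

\begin{proof}
Filter the lift $\tilde B$ of Lemma~\ref{lem:lift} by $\tau_k$-stable objects. Refine this filtration by taking their $P$-HN factors $F$. These have phases within $o(1)$ of $\phi_B$. We show by descending induction on $i\notin L_j$ that $p_iF$ is $e^{z_i}\sigma_i$-semistable of the same phase as $F$, and is zero if $i\neq j$.

By induction, any $l>i$ with $p_lF\neq0$ lies in $L_j\cup\{j\}$. Then $\pp_{il}\neq1$, as otherwise $\pp_{ij}=1$. So $\theta_l-\theta_i\to\infty$, and \eqref{eq:est1} gives the semistability. The charges of the $p_iF$ therefore lie in a narrow sector. If $i\neq j$ they sum to zero, so these objects vanish.

The objects $p_jF$ filter $B$. They have bounded $\sigma_j$-mass, and their $\sigma_j$-phases tend to that of $B$. By the support property they have exactly the phase of $B$ for large $k$. As $B$ is stable, just one of them is non-zero. The $\tau_k$-stable factor containing it is the required lift.
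\end{proof}

\subsection{The lax closure of Broomhead, Pauksztello, Ploog and Woolf}

Take $n=2$, fix $z_2=0$ and $\theta_1$, and let $x_1\to-\infty$. The slicings of the glued stability conditions converge to $P$, and their charges converge to $0\oplus Z_2$. In the limit $\CC_1$ is massless. If this limit has lax support then the decoupling theorem of \cite{BPPW} describes a neighbourhood of it. Lax support requires, in particular, that the class of a massive indecomposable semistable object is bounded by a multiple of its mass. This can fail in simple cases.

\begin{example}\label{ex:lax}
Let $\CC_1=\mathsf D^b(\mathbb P^1)$ with slope stability, so that torsion sheaves have phase $1$. Let $\CC_2$ be generated by an exceptional object $B$ of phase $1$ with $r_1B=\mathcal O$. Take $\theta_1=0$. For $m>0$ let $F_m$ be the cone of a non-zero composite $\mathcal O(-m)\to\mathcal O\to B$. Then $p_1F_m=\mathcal O(-m)[1]$, and $r_1F_m$ is a torsion sheaf. So $F_m\in P(1)$. These objects are indecomposable and all have the same limiting mass, but their classes are unbounded.
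\end{example}

Thus Theorem~\ref{thm:B} reaches degenerations outside the lax closure. Conversely, the lax closure allows massless subcategories which are not admissible, such as those generated by spherical objects. These do not appear here.

\subsection{Glueing of Collins and Polishchuk}

The construction of \cite{CP10} assumes enough vanishing of morphisms between the given hearts for them to generate a new heart. It is the tool used at generic boundary points in \cite{HJR24,HR25}, and it is developed further in \cite{EH26}. In our argument it corresponds to the starting point of the deformation in the proof of Theorem~\ref{thm:glue}. For recent work relating components of stability manifolds to braid group orbits of decompositions, which should be compared with Corollary~\ref{cor:mutation}, see \cite{Nor26,OY26}.

\end{document}
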